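# Filter quotient model structures from one transfer lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasekh proved that the quotient of a model category by a model filter carries a model structure. We give a proof in which one three-step argument handles all the axioms at once. It uses no outside results and needs fewer hypotheses. We also show that the quotient always has finite limits but, contrary to a claim in the original proof, need not have finite colimits. It has them under a distributivity hypothesis, which holds for toposes and for filter products.

## 1. The theorem and what is new

### Definitions

As in [R1], a *model structure* on a category consists of three classes of maps $\mathcal F,\mathcal C,\mathcal W$ satisfying the lifting, factorization, retract and 2-out-of-3 axioms. These are written out in Section 2. A *model category* is a category with a model structure and with finite limits and colimits.

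Let $\mathcal M$ be a category with finite products. An object $U$ is *subterminal* if every object has at most one map to $U$. For subterminal objects, write $V\le U$ if there is a map $V\to U$. In that case $U\times V\cong V$. A set $\Phi$ of subterminal objects is *directed* if it is nonempty and any two members have a lower bound in $\Phi$.

For $U\in\Phi$, call a map $a\colon X\times U\to Y\times U$ a *map of level $U$ from $X$ to $Y$*. Its *restriction* to $V\le U$ is $a\times V$, read as a map $X\times V\to Y\times V$. Restriction is transitive and preserves identities and composites. The *filter quotient* $\mathcal M_\Phi$ has the objects of $\mathcal M$, and

$$
\mathcal M_\Phi(X,Y)=\operatorname*{colim}_{U\in\Phi^{op}}\mathcal M(X\times U,\,Y\times U)=\operatorname*{colim}_{U\in\Phi^{op}}\mathcal M(X\times U,\,Y). \tag{1}
$$

We call its morphisms *germs*. Two maps have the same germ if they agree after restriction, and germs are composed by composing representatives of a common level. The projection $P\colon\mathcal M\to\mathcal M_\Phi$ sends $f$ to the germ of $f\times U$, for any $U\in\Phi$.

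A class $S$ of maps of $\mathcal M$ is *stable* if $f\times U\in S$ whenever $f\in S$ and $U\in\Phi$. We write $S_\Phi$ for the class of germs that have a representative $X\times U\to Y\times U$ in $S$.

### Statement

**Theorem A.** *Let $\mathcal M$ be a category with finite products and a model structure $(\mathcal F,\mathcal C,\mathcal W)$. Let $\Phi$ be a directed set of subterminal objects for which $\mathcal C$ and $\mathcal W$ are stable. Then $(\mathcal F_\Phi,\mathcal C_\Phi,\mathcal W_\Phi)$ is a model structure on $\mathcal M_\Phi$.*

### Previous work

Filter quotients are classical in topos theory [J, §9.4], [MM, §V.9]. The result for model structures is due to Rasekh [R1, Theorem 3.16]. His theorem is the case of Theorem A in which $\mathcal M$ is a model category and $\Phi$ is a *model filter*. This means, in addition to our hypotheses, that the members of $\Phi$ are fibrant and that $\Phi$ is upward closed among fibrant subterminal objects. The theorem is restated and applied to type theory in [R2, Theorem 2.9] and [R3].

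The only proof I know of is the one in [R1]. It is elementary, and it gives a separate argument for each of the four axioms. Three of these arguments each choose a sufficiently small member of the filter, and the fourth uses the projection functor. The axioms comprise ten assertions, of which four are written out and the rest are left to analogy.

### What is new

1. **One argument replaces the case analysis.** Every axiom asks for a finite diagram to be completed. We represent the diagram at one level $U$, complete it in $\mathcal M$, and multiply by $U$. Because $U\times U\cong U$, this last step moves the new part of the diagram to level $U$ and leaves the old part unchanged. The argument never needs to know which axiom it is proving.

2. **The hypotheses are weaker.** We do not use fibrancy, upward closure, colimits in $\mathcal M$, or limits other than finite products.

3. **A step of the original proof is corrected.** The proof in [R1] begins by asserting that $\mathcal M_\Phi$ has finite limits and colimits. Theorem B below proves this for limits, gives a counterexample for colimits, and gives a hypothesis under which colimits do exist.

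Step 1 of our lemma is the usual finiteness argument for directed colimits, which [R1] also uses. Treating axioms uniformly as extension properties is the viewpoint of injectivity classes [RAB]; compare also the pure quotients of [AR]. That theory suggests another route to Theorem A: put model structures on the slices $\mathcal M/U$, identify $\mathcal M_\Phi$ with their directed colimit, and apply a preservation theorem. The proof below passes directly from $\mathcal M$ to $\mathcal M_\Phi$, with no intermediate model structures and no appeal to such a theorem.

## 2. Proof of Theorem A

Consider categories equipped with some named classes of maps. A *pattern* is a finite directed graph together with finitely many *conditions*. Each condition is either

- an equation between two parallel paths, where an empty path stands for an identity, or
- the requirement that a given edge lie in a given class.

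If $A$ is a pattern, an *$A$-diagram* assigns objects to the vertices and maps to the edges so that the conditions hold. An *extension property* is a statement of the form

> every $A$-diagram extends to a $B$-diagram,

where the pattern $B$ is obtained from $A$ by adding vertices, edges or conditions. If only conditions are added, the statement says that they hold automatically.

**Transfer Lemma.** *Let $\mathcal M$ be a category with finite products and $\Phi$ a directed set of subterminal objects. Equip $\mathcal M$ with stable classes $S$ that are closed under isomorphism of arrows, and equip $\mathcal M_\Phi$ with the classes $S_\Phi$. Then every extension property of $\mathcal M$ holds in $\mathcal M_\Phi$.*

*Proof.* Suppose that $A$-diagrams in $\mathcal M$ extend to $B$-diagrams, and let $D$ be an $A$-diagram in $\mathcal M_\Phi$.

*Step 1: represent.* Choose a representative of each edge of $D$. By the definitions of germs and of $S_\Phi$, and because restriction preserves each $S$, each condition of $A$ holds for these representatives at all sufficiently small levels. Since $A$ is finite and $\Phi$ is directed, one level $U$ works for all edges and conditions. This gives an $A$-diagram $D_U$ in $\mathcal M$, with a vertex $X\times U$ for each vertex $X$ of $D$, whose edges represent those of $D$.

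*Step 2: extend.* Extend $D_U$ to a $B$-diagram $E$ in $\mathcal M$.

*Step 3: multiply by $U$.* By functoriality and stability, $E\times U$ is a $B$-diagram extending $D_U\times U$. Since $U\times U\cong U$, the projection

$$
D_U\times U\longrightarrow D_U \tag{2}
$$

is an isomorphism of diagrams. Identifying along it, we obtain a $B$-diagram that extends $D_U$ and whose new vertices also have the form $Z\times U$. All its edges are therefore maps of level $U$. Taking germs preserves equations and sends $S$ into $S_\Phi$, so it yields a $B$-diagram in $\mathcal M_\Phi$ extending $D$. ∎

*Proof of Theorem A.* The axioms of a model structure are the following extension properties.

| Axiom | The pattern $A$ | What $B$ adds |
|---|---|---|
| Lifting | $pu=vi$ with $i\in\mathcal C$, $p\in\mathcal F$, and $i\in\mathcal W$ (resp. $p\in\mathcal W$) | an edge $h$ with $hi=u$, $ph=v$ |
| Factorization | an edge $f$ | a vertex and edges $i\in\mathcal C$, $p\in\mathcal F$ with $pi=f$, and $i\in\mathcal W$ (resp. $p\in\mathcal W$) |
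| Retracts, for $S=\mathcal F,\mathcal C,\mathcal W$ | $rs=1$, $r's'=1$, $fs=s'g$, $gr=r'f$, with $f\in S$ | $g\in S$ |
| 2-out-of-3 | $gf=h$ with two specified edges in $\mathcal W$ | the third edge is in $\mathcal W$ |

The three classes are closed under retracts, hence under isomorphism, and $\mathcal C$ and $\mathcal W$ are stable by hypothesis.

The class $\mathcal F$ is stable by the usual retract argument. Let $p\colon Y\to X$ lie in $\mathcal F$, and factor $p\times U=qj$ with $j\in\mathcal C\cap\mathcal W$ and $q\in\mathcal F$. Lifting $j$ against $p$ gives $h$ with $hj=\pi_Y$ and $ph=\pi_Xq$. Then $r=(h,\pi_Uq)$ satisfies $rj=1$ and $(p\times U)r=q$. So $p\times U$ is a retract of $q$ and lies in $\mathcal F$.

The Transfer Lemma now gives all the axioms for $\mathcal M_\Phi$. ∎

This completes the proof of Rasekh's theorem. Stability also shows that $P$ preserves the three classes.

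## 3. Finite limits and colimits

The statement of [R1, Theorem 3.16] concerns the model structure. Its proof also asserts that $\mathcal M_\Phi$ is finitely complete and cocomplete, and hence a model category. For this it quotes [R1, Theorem 2.22(1)], according to which $P$ always preserves finite limits and colimits. We now settle this further assertion.

**Theorem B.** *Let $\Phi$ be a directed set of subterminal objects in a category $\mathcal M$ with finite products.*

**(a)** *If $\mathcal M$ has finite limits, then so does $\mathcal M_\Phi$, and $P$ preserves them.*

**(b)** *If $\mathcal M$ has finite colimits and $-\times U$ preserves them for every $U\in\Phi$, then $\mathcal M_\Phi$ has finite colimits, and $P$ preserves them.*

**(c)** *There is a complete and cocomplete model category $\mathcal M$ with a model filter $\Phi$ such that two objects of $\mathcal M_\Phi$ have no coproduct.*

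*Proof of (a) and (b).* Let $D$ be a functor from a finite category to $\mathcal M_\Phi$. Step 1 represents it by a functor $D_U$ into $\mathcal M$. Taking germs in (2) gives an isomorphism $P(D_U)\cong D$. It therefore suffices to show that $P$ preserves the limits or colimits in question.

Formula (1) gives $\mathcal M_\Phi(PX,PY)=\operatorname{colim}_U\mathcal M(X\times U,Y)$, naturally in $X,Y\in\mathcal M$. Directed colimits of sets commute with finite limits. So this expression preserves finite limits in $Y$. Under the hypothesis of (b), it also sends finite colimits in $X$ to limits. Since $P$ is the identity on objects, these are the required universal properties.

*Proof of (c).* Let $L=\{0,a,b,d,1\}$ be the diamond lattice, in which any two of $a,b,d$ have meet $0$ and join $1$. Let $\mathcal M$ be the complete lattice of sequences $(x_1,x_2,\dots)$ in $L$, ordered coordinatewise and regarded as a category. Products in $\mathcal M$ are meets.

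Give $\mathcal M$ the trivial model structure: $\mathcal W$ consists of the isomorphisms, and every map lies in both $\mathcal C$ and $\mathcal F$. Every object $U$ is subterminal and fibrant, and $-\wedge U$ preserves all three classes. Hence every filter on $\mathcal M$ is a model filter.

Let $\Phi$ be the filter generated by the decreasing sequence

$$
U_k=(\underbrace{d,\dots,d}_{k},1,1,\dots).
$$

By (1), there is a map $X\to Y$ in $\mathcal M_\Phi$ if and only if $X\wedge U_k\le Y$ for some $k$.

Suppose that $\bar a=(a,a,\dots)$ and $\bar b=(b,b,\dots)$ have a coproduct $Z=(z_1,z_2,\dots)$ in $\mathcal M_\Phi$. Both map to $Z$, so $z_n\ge a\vee b=1$ for all large $n$. Fix such an $n$, and let $Y$ be the sequence with $0$ in place $n$ and $1$ elsewhere.

Since $a\wedge d=b\wedge d=0$, we have $\bar a\wedge U_n\le Y$ and $\bar b\wedge U_n\le Y$. So both $\bar a$ and $\bar b$ map to $Y$ in $\mathcal M_\Phi$. But for every $k$, the $n$-th entry of $Z\wedge U_k$ is $d$ or $1$. Hence there is no map $Z\to Y$, a contradiction. ∎

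Thus, under the hypotheses of [R1], "model structure" in the conclusion cannot be strengthened to "model category", and the colimit part of [R1, Theorem 2.22(1)] needs an additional hypothesis. Theorems A and B give the following corrected statement.

**Corollary.** *Let $\mathcal M$ be a model category and $\Phi$ a directed set of subterminal objects. Suppose that $-\times U$ preserves cofibrations, weak equivalences and finite colimits for every $U\in\Phi$. Then $\mathcal M_\Phi$ is a model category, and $P$ preserves the three classes, finite limits and finite colimits.*

The colimit hypothesis holds in the two main families of examples in [R1].

- **Cartesian closed categories, in particular toposes.** Here $-\times U$ is a left adjoint.
- **Filter products.** Here $\mathcal M=\mathcal N^I$, where $\mathcal N$ has a strict initial object $\emptyset$, and each coordinate of each $U\in\Phi$ is $1$ or $\emptyset$. On each coordinate, $-\times U$ is either the identity or the constant functor at $\emptyset$, and both preserve colimits.
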